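# The characteristics of a projected semimartingale from one covariance identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bielecki, Jakubowski, Jeanblanc and Niewęgłowski computed the characteristics of the optional projection of a special semimartingale onto a smaller filtration with the predictable representation property. We give a short proof of their theorem, under slightly weaker hypotheses. The main step is that conditioning a martingale on the smaller filtration does not change its covariance with the driving martingale. The proof uses no Itô formula, no Kunita–Watanabe decomposition and no stochastic integral in the larger filtration. We also give a short proof of their companion theorem for adapted processes, and extend the argument to the weak representation property.

## 1. The theorems

Let $\mathbb F\subset\mathbb G$ be filtrations satisfying the usual conditions on a complete probability space. Martingales are càdlàg. A martingale $L$ is *square integrable* if $EL_t^2<\infty$ for every $t$. We write $\int_0^t=\int_{(0,t]}$. Characteristics refer to the truncation function $x1_{\{|x|\le1\}}$.

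The $\mathbb F$-optional and $\mathbb F$-predictable projections of a process $K$ are denoted by ${}^oK$ and ${}^pK$; see (F3) below. **The letter $\tau$ always denotes a bounded $\mathbb F$-stopping time.**

Consider two hypotheses.

**(S)** $X=X_0+M+\int_0^\cdot\beta_s\,ds$. Here $X_0\in L^1(\mathcal G_0)$, $M$ is a square integrable $\mathbb G$-martingale with $M_0=0$, and $\beta$ is $\mathbb G$-progressive with $E\int_0^t|\beta_s|\,ds<\infty$ for all $t$.

**(R)** $Z$ is a square integrable martingale in both $\mathbb F$ and $\mathbb G$. Every square integrable $\mathbb F$-martingale $L$ has the form $L_0+\int k\,dZ$ with $k$ an $\mathbb F$-predictable process.

It is equivalent to require the representation only for $L^2$-bounded martingales, since one can represent $L$ separately on each interval $(n,n+1]$.

Let $Z^c$ be the continuous martingale part of $Z$ and $\nu^Z$ the compensator of its jump measure, both taken in $\mathbb F$.

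**Theorem 1.** *Assume (S) and (R), and put*
$$H=\frac{d\langle M,Z\rangle^{\mathbb G}}{d\langle Z\rangle^{\mathbb G}},\qquad h={}^pH .$$
*Then $\langle Z\rangle^{\mathbb G}=\langle Z\rangle^{\mathbb F}$. The optional projection of $X$ exists and is the special $\mathbb F$-semimartingale*
$${}^oX=E[X_0\mid\mathcal F_0]+\int_0^\cdot h_s\,dZ_s+\int_0^\cdot{}^o\beta_s\,ds. \tag{1}$$
*Its $\mathbb F$-characteristics $(B,C,\nu)$ are*
$$B=\int_0^\cdot{}^o\beta_s\,ds-\int_0^\cdot\!\!\int_{|x|>1}x\,\nu(ds,dx), \tag{2}$$
$$C=\int_0^\cdot h_s^2\,d\langle Z^c\rangle_s,\qquad \nu(dt,A)=\int_{\mathbb R}1_{A\setminus\{0\}}(h_tx)\,\nu^Z(dt,dx). \tag{3}$$

This contains the main theorem of [1], Theorem 4.2 (we use the numbering of the arXiv version). In the notation of that paper,
$$M=\widehat M^{\mathbb G},\qquad \beta=\Big(b^{\mathbb G}+\int_{|x|>1}x\,K^{\mathbb G}(dx)\Big)a^{\mathbb G}.$$
Their assumptions $\widehat{\rm A1}$, $\widehat{\rm A3}$ and B3 imply (S), and B1–B2 are (R). Their formula $h_t=E[H_t\mid\mathcal F_{t-}]$ is the defining property of ${}^pH$ at the time $t$.

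**Theorem 2.** *Let $X$ be an $\mathbb F$-adapted $\mathbb G$-semimartingale with $\mathbb G$-characteristics $(\int_0^\cdot\beta_s\,ds,\ C^{\mathbb G},\ \nu^{\mathbb G})$. Suppose that $\int_0^t{}^o(|\beta|)_s\,ds<\infty$ a.s. for all $t$. Then $X$ is an $\mathbb F$-semimartingale with characteristics*
$$B^{\mathbb F}=\int_0^\cdot{}^o\beta_s\,ds,\qquad C^{\mathbb F}=C^{\mathbb G},\qquad \nu^{\mathbb F}=(\nu^{\mathbb G})^{p,\mathbb F},$$
*where the last expression is the $\mathbb F$-dual predictable projection.*

This contains the other theorem of [1], Theorem 3.6. Its assumption A1, that $E\int_0^t|\beta_s|\,ds<\infty$, implies our hypothesis by (F3).

## 2. Previous proofs, and what is new

The substance of Theorem 1 is that the integrand in (1) is ${}^pH$. We know three routes to this.

**The original proof.** In [1], $M_t$ is tested against every bounded $\mathcal F_t$-measurable variable. That variable is represented as a stochastic integral, $M$ is given its Kunita–Watanabe decomposition, and integration by parts is applied twice. The resulting local martingales are shown to be martingales by Émery's BMO inequality and the Doob and Kunita–Watanabe inequalities. An approximation argument then enlarges the class of test integrands. Separate arguments treat the drift and the existence of ${}^oX$.

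**Orthogonal decomposition.** A shorter proof can be assembled from the literature. Write $M=\int H\,dZ+L$ in $\mathbb G$, with $L$ orthogonal to $Z$. Use (R) to show that $L$ projects to zero. Then use the commutation of projection and stochastic integration under immersion, due to Brémaud and Yor [2]; see [3] for a Brownian version. Alternatively, use the projection results for hedging under restricted information in [13] and [4, §4]. Written out, this route needs the decomposition theorem, stochastic integration in $\mathbb G$, and a testing or approximation argument over a class of integrands.

**The innovations method.** In filtering theory [6], [12, §VI.8], [9, Ch. 4, §10], the unknown integrand is found by computing the product of the signal with an observable process in two ways. The products are expanded by Itô's formula, and the resulting terms must then be controlled and projected.

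We borrow the idea of the product from filtering theory. The simplification is that, if the drift is split off first, **the product need not be expanded**. The definition of the bracket gives its expectation at every $\tau$, and testing against the single process $Z$ determines the integrand. This is line (6) below. Its integrability requirements are met because a product of two square integrable variables is integrable. Even the $Z$-integrability of ${}^pH$ comes out as a conclusion. Working at stopping times also proves the existence of ${}^oX$ along the way.

The contribution is this proof, together with some weakening of the hypotheses.

- Theorem 1 does not assume that $\mathcal G_0$ is trivial (B3 in [1]). With the convention in (F3), it also does not assume that $\beta$ and $H$ have everywhere finite projections ($\widehat{\rm A2}$ and B4).
- Theorem 2 drops A2 and the true-martingale assumption A3, and localizes A1. Related statements appear in [7, §IX.2], [9, Ch. 4, §6] and [10, Appendix].

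The auxiliary steps are not new, but we prove them. Step 1 is the classical immersion property [2]. Step 3 is the Fubini argument at the end of [1, Lemma 3.4], run at a stopping time. The jump compensators are read off as in [1]. No result of [1] is used, and we quote no theorem about changes of filtration.

## 3. Standard facts

Besides optional sampling and the basic properties of stochastic integrals and characteristics [8], we use three textbook facts. Each concerns a single filtration.

**(F1)** An $\mathbb F$-adapted càdlàg process $U$ with $U_\tau\in L^1$ and $EU_\tau=0$ for every $\tau$ is an $\mathbb F$-martingale [11, II.3.5]. If it is also predictable and of finite variation, it is zero [8, I.3.16].

**(F2)** For square integrable martingales $L$ and $Z$, the bracket $\langle L,Z\rangle$ is the unique predictable finite variation process, null at $0$, such that $LZ-\langle L,Z\rangle$ is a martingale. Its variation on bounded intervals is integrable. It has a predictable density with respect to $\langle Z\rangle$, which is how $H$ is defined. If $L=L_0+\int k\,dZ$, this density is $k$, and $E\int_0^tk^2\,d\langle Z\rangle<\infty$ [8, §I.4].

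**(F3)** A measurable process $K\ge0$ has projections ${}^oK$ and ${}^pK$ with values in $[0,\infty]$. For every increasing $\mathbb F$-predictable process $A$,
$$E\int_0^\tau K\,dA=E\int_0^\tau{}^oK\,dA=E\int_0^\tau{}^pK\,dA$$
[5, VI.43 and VI.57]. For signed $K$, we subtract the projections of $K^+$ and $K^-$ where both are finite, and take the value $0$ elsewhere. If $E\int_0^\tau|K|\,dA<\infty$, the identities still hold and all three integrals converge absolutely. This convention agrees with the finite-valued projections of [1] whenever those exist.

## 4. Proof of Theorem 1

Write $Q=\langle Z\rangle^{\mathbb F}$.

**Step 1: immersion.** Let $\xi\in L^2(\mathcal F_\infty)$. By (R), $E[\xi\mid\mathcal F_t]=E[\xi\mid\mathcal F_0]+\int_0^tk\,dZ$. The integral is an $L^2$-limit of elementary integrals, and these are $\mathbb G$-martingales because $Z$ is one. So $E[\xi\mid\mathcal F_\cdot]$ is a $\mathbb G$-martingale converging to $\xi$ in $L^2$. Therefore
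$$E[\xi\mid\mathcal G_t]=E[\xi\mid\mathcal F_t]. \tag{4}$$
By density, (4) holds for all $\xi\in L^1(\mathcal F_\infty)$, so every $\mathbb F$-martingale is a $\mathbb G$-martingale. Applied to $Z^2-Q$, this gives $\langle Z\rangle^{\mathbb G}=Q$.

For bounded $\mathcal F_\infty$-measurable $\xi$ and $\eta\in L^1(\mathcal G_t)$, (4) also gives
$$E[\xi\eta]=E\big[E[\xi\mid\mathcal F_t]\,\eta\big]=E\big[\xi\,E[\eta\mid\mathcal F_t]\big]. \tag{5}$$

**Step 2: the martingale part.** Let $N$ be the càdlàg version of $E[M_t\mid\mathcal F_t]$. It is a square integrable $\mathbb F$-martingale with $N_0=0$, so $N=\int g\,dZ$ for some $\mathbb F$-predictable $g$. If $T$ is a constant with $\tau\le T$, optional sampling gives
$$N_\tau=E[M_T\mid\mathcal F_\tau]=E[M_\tau\mid\mathcal F_\tau].$$
Since $Z_\tau\in L^2(\mathcal F_\tau)$,
$$\boxed{\;E\int_0^\tau g\,dQ\overset{\rm(F2)}{=}E[N_\tau Z_\tau]=E[M_\tau Z_\tau]\overset{\rm(F2)}{=}E\int_0^\tau H\,dQ\overset{\rm(F3)}{=}E\int_0^\tau h\,dQ.\;} \tag{6}$$
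By (F1), the predictable finite variation process $\int(g-h)\,dQ$ vanishes. Hence $g=h$ almost everywhere for $dP\,dQ$, and $N=\int h\,dZ$.

**Step 3: the drift.** Let $\xi$ be bounded and $\mathcal F_\tau$-measurable. For almost every $s$ we have $\beta_s\in L^1(\mathcal G_s)$, and (5) gives
$$E[\xi1_{\{s\le\tau\}}\beta_s]=E[\xi1_{\{s\le\tau\}}\,{}^o\beta_s].$$
Integrate over $s$ by Fubini's theorem, and apply (5) also to $\eta=X_0$. The result is
$$E\Big[X_0+\int_0^\tau\beta_s\,ds\;\Big|\;\mathcal F_\tau\Big]=E[X_0\mid\mathcal F_0]+\int_0^\tau{}^o\beta_s\,ds .$$

Let $Y$ be the right side of (1). It is $\mathbb F$-adapted and càdlàg, and adding Step 2 shows that $Y_\tau=E[X_\tau\mid\mathcal F_\tau]$. For an arbitrary $\mathbb F$-stopping time $\sigma$, use $\tau=\sigma\wedge n$ on the set $\{\sigma\le n\}$. Thus ${}^oX$ exists and equals $Y$. It is special because its finite variation part is continuous.

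**Step 4: the characteristics.** By (1), $Y^c=\int h\,dZ^c$ and $\Delta Y=h\,\Delta Z$. The first identity gives $C$. By the second, every $\mathbb F$-predictable function $W\ge0$ satisfies
$$E\sum_{s:\,\Delta Y_s\ne0}W(s,\Delta Y_s)=E\iint W(s,h_sx)1_{\{h_sx\ne0\}}\,\nu^Z(ds,dx).$$
So the predictable measure $\nu$ in (3) is the compensator of the jump measure of $Y$. Finally, the first characteristic of a special semimartingale is its drift minus $\iint_{|x|>1}x\,\nu(ds,dx)$ [8, II.2.29]. This is (2). ∎

## 5. Proof of Theorem 2

Put $U=X-X_0-\sum_{s\le\cdot}\Delta X_s1_{\{|\Delta X_s|>1\}}$. This process is $\mathbb F$-adapted and its jumps are bounded by $1$. By definition of the first characteristic, $L=U-\int_0^\cdot\beta_s\,ds$ is a $\mathbb G$-local martingale null at $0$. The $\mathbb F$-stopping times
$$T_n=\inf\Big\{t:\ |U_t|+\int_0^t{}^o(|\beta|)_s\,ds>n\Big\}$$
increase to infinity.

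Let $\tau\le T_n$. Then $|U|\le n+1$ on $[0,\tau]$, and $E\int_0^\tau|\beta_s|\,ds\le n$ by (F3). So $L$ is dominated on $[0,\tau]$ by an integrable variable, and $EL_\tau=0$. Thus
$$EU_\tau=E\int_0^\tau\beta_s\,ds=E\int_0^\tau{}^o\beta_s\,ds .$$
By (F1), $U-\int_0^\cdot{}^o\beta_s\,ds$ stopped at $T_n$ is an $\mathbb F$-martingale. Hence $X$ is an $\mathbb F$-semimartingale with the stated $B^{\mathbb F}$.

In either filtration, the second characteristic is $[X]-\sum(\Delta X)^2$, and $[X]$ is the limit in probability of sums of squared increments along deterministic partitions [8, I.4.47 and I.4.52]. Hence $C^{\mathbb F}=C^{\mathbb G}$.

Let $\mu$ be the jump measure of $X$. An $\mathbb F$-predictable function $W\ge0$ is also $\mathbb G$-predictable, so
$$E\iint W\,d\nu^{\mathbb F}=E\iint W\,d\mu=E\iint W\,d\nu^{\mathbb G}.$$
Being a compensator, $\nu^{\mathbb F}$ is $\mathbb F$-predictable and predictably $\sigma$-integrable. The display therefore says precisely that $\nu^{\mathbb F}=(\nu^{\mathbb G})^{p,\mathbb F}$. ∎

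## 6. A by-product: the weak representation property

This section is not needed for the proofs above. In [1, §6] the authors ask whether their representation hypothesis can be replaced by the weak one. The same argument does this, provided immersion is kept as a hypothesis. General filtering equations under weak representation are classical [9, Ch. 4, §10]; our point is how little must be added to (6).

**(W)** Every $\mathbb F$-martingale is a $\mathbb G$-martingale. The process $Z$ is a square integrable $\mathbb F$-martingale with jump measure $\mu^Z$. Every square integrable $\mathbb F$-martingale $L$ has the form $L_0+\int k\,dZ^c+W*(\mu^Z-\nu^Z)$, with $k$ and $W$ both $\mathbb F$-predictable.

To allow for jumps at predictable times, put $a_t=\nu^Z(\{t\}\times\mathbb R)$, $D=\{\Delta Z\ne0\}\cup\{a>0\}$, and
$$\bar\mu=\sum_t1_D(t)\,\delta_{(t,\Delta Z_t)},\qquad \bar\nu=\nu^Z+\sum_{t:\,a_t>0}(1-a_t)\,\delta_{(t,0)} .$$
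The set $\{a>0\}$ is exhausted by countably many predictable times $S$, and $a_S=P(\Delta Z_S\ne0\mid\mathcal F_{S-})$ [8, II.1.17]. Hence $\bar\nu$ is the $\mathbb F$-compensator of $\bar\mu$. Also, the measure $m=P(d\omega)\,\bar\mu(\omega;dt,dx)$ is $\sigma$-finite on $\widetilde{\mathcal P}$, the product of the $\mathbb F$-predictable $\sigma$-field and $\mathcal B(\mathbb R)$.

Under (S), $\Delta X=\Delta M$ is $m$-square integrable on each set $\{t\le n\}$. We may therefore define the conditional expectation
$$w=E_m[\Delta X\mid\widetilde{\mathcal P}].$$

**Theorem 3.** *Assume (S) and (W), and put $h={}^p\big(d\langle M,Z^c\rangle^{\mathbb G}/d\langle Z^c\rangle\big)$. Then ${}^oX$ exists and is a special $\mathbb F$-semimartingale. Its characteristics are given by (2) and*
$$C=\int_0^\cdot h_s^2\,d\langle Z^c\rangle_s,\qquad \nu(dt,A)=\int_{\mathbb R}1_{A\setminus\{0\}}(w_t(x))\,\bar\nu(dt,dx).$$

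*Proof.* Immersion gives (4) and (5). With $N$ defined as in Step 2, Step 3 gives ${}^oX=E[X_0\mid\mathcal F_0]+N+\int_0^\cdot{}^o\beta_s\,ds$. Write $N=\int g\,dZ^c+W*(\mu^Z-\nu^Z)$. Then $\langle N,Z^c\rangle=\int g\,d\langle Z^c\rangle$, so (6) with $Z^c$ in place of $Z$ gives $g=h$. This yields $C$.

By the definition of the compensated integral [8, II.1.27], $\Delta N_t=1_D(t)\,v_t(\Delta Z_t)$, where
$$v_t(x)=W_t(x)1_{\{x\ne0\}}-\int W_t(y)\,\nu^Z(\{t\},dy)$$
is $\widetilde{\mathcal P}$-measurable. By the argument of Step 4, it suffices to show that $v=w$ $m$-almost everywhere.

By (5), $N_t=E[M_t\mid\mathcal F_\infty]$. The same identity then holds at every $\mathcal F_\infty$-measurable time with finitely many finite values. Approximate $\tau$ strictly from the left on $\{\tau>0\}$ by such times. Since $\sup_{t\le T}|M_t|\in L^2$, dominated convergence gives $N_{\tau-}=E[M_{\tau-}\mid\mathcal F_\infty]$. Conditioning on $\mathcal F_\tau$ and subtracting from $N_\tau=E[M_\tau\mid\mathcal F_\tau]$, we get
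$$\Delta N_\tau=E[\Delta M_\tau\mid\mathcal F_\tau].$$

Let $\Gamma\in\widetilde{\mathcal P}$ satisfy $\Gamma\subset\{t\le n\}$ and $m(\Gamma)<\infty$. Exhaust $D$ by $\mathbb F$-stopping times $S_j$ with disjoint graphs. Apply the last identity at $S_j\wedge n$, multiply by $1_\Gamma(S_j,\Delta Z_{S_j})1_{\{S_j\le n\}}$, take expectations and sum over $j$. The sums converge absolutely, since $\Delta N$ and $\Delta M$ are $m$-square integrable on $\Gamma$. We obtain $\int_\Gamma v\,dm=\int_\Gamma\Delta M\,dm$. Hence $v=w$ $m$-almost everywhere. ∎
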